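# A short proof of Hölder regularization by Volterra operators with highly singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlone, Fiorenza and Tentarelli proved that convolution with a singular kernel ν improves the modulus of continuity $h^\alpha$ to $h^\alpha\int_0^h\nu$. We give a half-page proof of their theorem at full strength. It puts one difference on each factor of the convolution and sums a geometric series. The proof needs only a weakened form of their growth hypothesis, and we show that this weakened form is also necessary.

## 1. The theorem and its background

Let $0<T<\infty$ and $\nu\in L^1(0,T)$. Put

$$
J_\nu g(x)=\int_0^x\nu(x-s)g(s)\,ds,\qquad 
N(h)=\int_0^h\nu(s)\,ds,\qquad
[g]_\alpha=\sup_{x\ne y}\frac{|g(x)-g(y)|}{|x-y|^\alpha}.
$$

**Theorem 1** ([3, Theorem 3.1]). *Let $0<\alpha<1$ and $0<\beta<1-\alpha$. Let $\nu\in L^1(0,T)$ be positive and continuous on $(0,T]$, and assume the following.*

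**(H1)** *For some $\tau_0\in(0,T]$ and some function $b$ with $0<b^-\le b\le b^+<\infty$, the function $s^{1-\beta}b(s)\nu(s)$ is nonincreasing on $(0,\tau_0)$.*

**(H2)** *For some $K_0\ge0$ and all $0<s<t<T$,*
$$|\nu(s)-\nu(t)|\le \nu(s)-\nu(t)+K_0(t-s).$$

*Then there is a constant $c=c(b,\nu,T,\alpha,\beta)$ such that, for every $g\in C^{0,\alpha}([0,T])$ with $g(0)=0$,*

$$
|J_\nu g(y)-J_\nu g(x)|\le c\,[g]_\alpha\,(y-x)^\alpha N(y-x),\qquad 0\le x<y\le T. \tag{1}
$$

The statement in [3] also assumes that ν and $b$ are absolutely continuous and that $x\ge y/2$. We need none of these restrictions. The Orlicz and Sobolev estimates in [3] are independent of this theorem, and we do not treat them.

### Earlier results

For $\nu(s)=s^{\beta-1}$, Theorem 1 is due to Hardy and Littlewood [4]. Samko and Mussalaeva [8] treated kernels close to powers, in weighted generalized Hölder spaces. As noted in [3], their class excludes kernels such as $1/(s\log^2(1/s))$, for which $N(h)=1/\log(1/h)$. Nakai [7] obtained related results for radial kernels on $\mathbb R^n$, under two-sided pointwise regularity conditions that are not assumed here.

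The only earlier proof I know for the full class in Theorem 1 is that of [3]. It follows the classical method, splitting $J_\nu g(y)-J_\nu g(x)$ into a boundary term, a near term and a far term. With $h=y-x$, the far term requires an estimate of

$$\int_h^y|\nu(s-h)-\nu(s)|\,s^\alpha\,ds,$$

which is split into three further terms. The argument uses two lemmas, an integration by parts, and repeated case distinctions according to the position of points relative to $\tau_0$.

### What is new

The proof below does not split the increment, and neither the boundary term nor the weighted integral appears. It needs only the unweighted integral of $|\nu(s-h)-\nu(s)|$, which telescopes by (H2). It uses no derivatives and quotes no external result. It also gives an explicit constant. Section 3, which is not needed for Theorem 1, adds an exact criterion for (1) among kernels satisfying (H2).

Two classical ideas are used. Recovering first differences from second differences by a dyadic sum is Marchaud's device [6]. The principle that the smoothness of a convolution is the sum of the smoothness of its factors underlies the Besov space inequalities of Burenkov [2]; see also Kühn and Schilling [5]. Those inequalities measure smoothness by powers and do not yield (1) for logarithmic $N$. The contribution here is to see that (H1) and (H2), each integrated once, are exactly what these two ideas require.

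## 2. Proof of Theorem 1

Extend ν by zero outside $(0,T]$, so that $N(h)=N(T)$ for $h\ge T$. Extend $g$ and $f=J_\nu g=\nu*g$ by zero to $(-\infty,0)$. Since $g(0)=0$, this does not change $[g]_\alpha$. Write

$$\Delta_hu(x)=u(x)-u(x-h).$$

All norms are taken over $(-\infty,T]$.

**Step 1: integrate (H1).** Let $\varphi(s)=s^{1-\beta}\nu(s)$. On $(0,T]$, the ratio of φ to the nonincreasing function $(b\varphi)(\min\{s,\tau_0/2\})$ lies between two positive constants. Indeed, it equals $1/b$ on $(0,\tau_0/2]$, and it is positive and continuous on $[\tau_0/2,T]$. Hence, for some $M$,

$$\nu(\lambda s)\le M\lambda^{\beta-1}\nu(s)\qquad(s>0,\ \lambda\ge1).$$

This is trivially true when $\lambda s>T$. Integrating over $0<s<h$ gives

$$
N(\lambda h)\le M\lambda^\beta N(h)\qquad(h>0,\ \lambda\ge1). \tag{A}
$$

**Step 2: integrate (H2).** For $0<h<T$,

$$
\begin{aligned}
\|\Delta_h\nu\|_1
&\le N(h)+\int_h^T\big(\nu(s-h)-\nu(s)+K_0h\big)\,ds\\
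&=2N(h)+N(T-h)-N(T)+K_0h(T-h)\\
&\le 2N(h)+K_0Th .
\end{aligned}
$$

By (A) with $\lambda=T/h$, and since $\beta<1$, we have $h\le MT\,N(h)/N(T)$. For $h\ge T$ we simply have $\|\Delta_h\nu\|_1=N(h)$. Thus, with $L=2+K_0MT^2/N(T)$,

$$
\|\Delta_h\nu\|_1\le L\,N(h)\qquad(h>0). \tag{B}
$$

**Step 3: put one difference on each factor.** Translations commute with convolution, so $\Delta_h^2f=(\Delta_h\nu)*(\Delta_hg)$. Therefore

$$
\|\Delta_h^2f\|_\infty\le\|\Delta_h\nu\|_1\,\|\Delta_hg\|_\infty\le L\,[g]_\alpha\,h^\alpha N(h). \tag{2}
$$

Since $\Delta_h^2f(x)=f(x)-2f(x-h)+f(x-2h)$, we have

$$\Delta_hf=\tfrac12\Delta_h^2f+\tfrac12\Delta_{2h}f .$$

Iterate this identity. The remainder $2^{-n}\Delta_{2^nh}f$ tends to zero because $f$ is bounded, so

$$
\Delta_hf=\sum_{j\ge0}2^{-j-1}\Delta_{2^jh}^2f. \tag{3}
$$

Apply (2) and (A) to each term. As $\alpha+\beta<1$,

$$
\|\Delta_hf\|_\infty
\le LM\,[g]_\alpha\,h^\alpha N(h)\sum_{j\ge0}2^{-j-1}2^{j(\alpha+\beta)}
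=\frac{LM}{2-2^{\alpha+\beta}}\,[g]_\alpha\,h^\alpha N(h).
$$

Taking $h=y-x$ proves (1). ∎

## 3. A complement: condition (A) is necessary

Hypothesis (H1) and the continuity of ν were used only to obtain (A). This condition cannot be weakened.

**Theorem 2.** *Let $0<\alpha<1$, and let $\nu\in L^1(0,T)$ be positive and satisfy (H2); for example, ν may be any positive nonincreasing integrable kernel. The following are equivalent.*

1. *There is a constant $c$ such that (1) holds for all $g\in C^{0,\alpha}([0,T])$ with $g(0)=0$.*
2. *Condition (A) holds for some $M$ and some $\beta\in(0,1-\alpha)$.*

*Proof.* Steps 2 and 3 show that the second statement implies the first.

For the converse, keep the extensions by zero, and put

$$\gamma=1-\alpha,\qquad I(h)=\int_h^\infty s^{-\gamma}\nu(s)\,ds .$$

Test (1) on $g(t)=T^\alpha-(T-t)^\alpha$, $0\le t\le T$. This function is nondecreasing, with $g(0)=0$ and $[g]_\alpha=1$. For $0<h\le T/4$,

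$$
\begin{aligned}
c\,h^\alpha N(h)
&\ge\int_0^T\nu(s)\big(g(T-s)-g(T-h-s)\big)\,ds\\
&\ge\int_h^{T/2}\nu(s)\big((s+h)^\alpha-s^\alpha\big)\,ds
\ \ge\ \frac{\alpha h}{2}\int_h^{T/2}s^{-\gamma}\nu(s)\,ds .
\end{aligned}
$$

The last integral is at least $\int_{T/4}^{T/2}s^{-\gamma}\nu(s)\,ds>0$, and it differs from $I(h)$ by the constant $I(T/2)$. So it is at least a fixed positive multiple of $I(h)$. Hence, for some $c_1>0$,

$$
I(h)\le c_1h^{-\gamma}N(h) \tag{4}
$$

for $0<h\le T/4$. After enlarging $c_1$, (4) holds for all $h>0$. Indeed, on $[T/4,T]$ the function $I$ is bounded and $h^{-\gamma}N(h)$ has a positive minimum, while $I(h)=0$ for $h\ge T$.

We finish with a standard argument of Bari–Stechkin type [1]. Let

$$\Phi(h)=\int_h^\infty s^{-\gamma-1}N(s)\,ds,\qquad D=1+c_1 .$$

Fubini's theorem gives $\gamma\Phi(h)=h^{-\gamma}N(h)+I(h)$. By (4),

$$
h^{-\gamma}N(h)\le\gamma\Phi(h)\le D\,h^{-\gamma}N(h)=-D\,h\,\Phi'(h).
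$$

Thus $h^{\gamma/D}\Phi(h)$ is nonincreasing. For $\lambda\ge1$ it follows that

$$
(\lambda h)^{-\gamma}N(\lambda h)\le\gamma\Phi(\lambda h)\le\lambda^{-\gamma/D}\gamma\Phi(h)\le D\lambda^{-\gamma/D}h^{-\gamma}N(h).
$$

This is (A) with $M=D$ and $\beta=\gamma(1-1/D)\in(0,1-\alpha)$. ∎

**Remark (arbitrary moduli of continuity).** Let $\nu\ge0$ be integrable and satisfy (B). Every nonincreasing such kernel satisfies it with $L=2$. Let $g$ be continuous, with $g(0)=0$ and modulus of continuity ω. The first inequality in (2) gives $\|\Delta_t^2f\|_\infty\le LN(t)\omega(t)$. The function $N\omega$ is nondecreasing, and $2^{-j-1}=h\int_{2^jh}^{2^{j+1}h}t^{-2}\,dt$. So (3) yields

$$
\|\Delta_hJ_\nu g\|_\infty\le L\,h\int_h^\infty\frac{N(t)\,\omega(t)}{t^2}\,dt .
$$

This is an unweighted Zygmund-type estimate of the kind studied in [8], with no comparison between the kernel and a power.
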